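\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\La}{\Lambda}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfv}{\mathsf{v}}

\begin{document}

\title{Optimal prethermalization times for periodically driven and closed quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum spin system driven at high frequency $\nu$ follows a static effective Hamiltonian for a long time before it heats up. We study the shortest possible value of this time.
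First, for exponentially decaying interactions in any dimension, we prove the prethermalization theorem of Abanin, De Roeck, Ho and Huveneers with lifetime $\e^{\beta\nu}$, $\beta=\kappa\e^{\kappa}/(2\|D\|_\kappa)$, where $D$ is the averaged Hamiltonian and $\kappa$ the decay rate. The exponent does not depend on the strength of the drive, and the lifetime is optimal up to a constant factor.
Next, for nearest-neighbour chains we prove the longer lifetime $\exp(\frac{\nu}{w}\log\nu-O(\nu))$, where $w$ is the spectral width of $D$ per site. This too is optimal. In two or more dimensions we construct nearest-neighbour systems that absorb a finite energy density in time $\e^{O(\nu)}$.
The same results hold for closed systems with a separation of energy scales.
\end{abstract}

\section{Introduction}

\subsection{Periodically driven systems}

A lattice of interacting spins with a periodic Hamiltonian $H(t)=D+V(t)$ is expected to draw energy from the drive until it reaches infinite temperature. If the frequency $\nu$ is much larger than the local couplings, this takes very long. In the meantime the system behaves as if it had a static local Hamiltonian $\widehat D$, close to the time average $D$. Abanin, De Roeck, Ho and Huveneers \cite{ADHH} proved this in every dimension, for times up to $\exp(c\nu/\log^3\nu)$. The logarithm has since been removed. This leaves the question of how long the prethermal regime really lasts.

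In this paper we prove bounds from both sides. Let $\tau$ be the shortest time in which a system of a given class can change its energy density by a small fixed amount. For the class considered in \cite{ADHH}, in which $D$ has norm at most $J$ at decay rate $\kappa$, we find
\begin{equation}\label{eq:introA}
\tau\asymp\exp\Big(\frac{\kappa\e^{\kappa}}{2J}\,\nu\Big)
\end{equation}
in every dimension $d$, where $\asymp$ means equality up to factors independent of $\nu$. For nearest-neighbour interactions the answer depends on the dimension:
\begin{equation}\label{eq:introB}
\log\tau=\frac{\nu}{w}\log\nu+O(\nu)\quad(d=1),\qquad\qquad \log\tau\asymp\nu\quad(d\ge2).
\end{equation}
Here $w$ bounds the width of the spectrum of $D$ per site. The lower bounds on $\tau$ come from a normal form of the same kind as in \cite{ADHH}, with a smaller remainder. They hold for all initial states and for drives of any fixed amplitude. The upper bounds come from explicit models, in which we control the full dynamics.

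\subsection{Heuristics and connection to non-driven systems}

\subsubsection{The cost of one quantum}

Each site can store only a bounded energy, so one quantum $\nu$ must be shared by a number $\ell$ of sites that is proportional to $\nu$. In the class of \cite{ADHH}, a site stores up to $2J\e^{-\kappa}$, and the drive may contain a term of size $\e^{-\kappa\ell}$ that flips $\ell$ spins at once. This suggests \eqref{eq:introA}.

With nearest-neighbour interactions the excited region has to be built one site at a time. The energy denominators along the way multiply to about $\ell!$. On a chain there are only exponentially many ways to do this, and $\ell\approx\nu/w$ gives the first formula in \eqref{eq:introB}. In the plane the number of ways can itself be factorial, and then only an exponential cost is left.

\subsubsection{Closed systems}

Consider a static Hamiltonian $\nu N+D+V$, where $N$ is a sum of on-site operators with integer spectrum and $[N,D]=0$. In the frame rotating with $\nu N$ this is a system driven at frequency $\nu$. Our construction respects this structure, so it treats driven and closed systems together. Our examples belong to both settings.

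\subsubsection{Continuous renormalization}

The usual proofs apply a finite sequence of unitary transformations. Each step loses a numerical factor, and these factors end up in the exponent. We use instead a flow with a continuous parameter $s$. To first order in $V$, the $k$th Fourier mode of the drive evolves as
\[
V_k\longmapsto \e^{-\nu s}\,\e^{-(s/k)D}\,V_k\,\e^{(s/k)D}.
\]
The drive is therefore damped by $\e^{-\nu s}$ for as long as evolution in imaginary time keeps it local. The main work is to show that the nonlinear terms hardly shorten this stretch, although $V$ is not small.

\subsection{Previous results}

For few-body interactions, a lifetime $\e^{c\nu}$ was obtained by Kuwahara, Mori and Saito \cite{KMS,MKS} from the truncated Magnus series; see also \cite{ADHH2}. For exponentially decaying interactions, the logarithm in \cite{ADHH} was removed by Machado, Else, Kahanamoku-Meyer, Nayak and Yao \cite{Machado} for driven systems (see also \cite{EHD}), and recently by Gallone \cite{Gallone} for closed systems. Gallone's exponent is explicit. In our notation it is $c\approx\kappa/(1468\|D+V\|_\kappa)$, and the one in \eqref{eq:introA} is larger by a factor of at least $700\,\e^\kappa$. We are not aware of an earlier determination of the optimal exponent, or of matching examples for the full dynamics.

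The special role of one dimension is known at the level of linear response. Araki \cite{Araki} showed that imaginary-time evolution on a finite-range chain stays local for all times. As a result, spectral functions decay faster than exponentially \cite{ADH,Parker,AD}. In particular, Avdoshkin and Dymarsky \cite{AD} bound the matrix elements of a local operator at energy difference $\nu$ by $\exp(-\frac{\nu}{2J}\log\nu+O(\nu))$, where $J$ bounds the bond terms. Our result for chains turns this rate into a bound on the nonlinear driven dynamics, with $w\le2J$ in place of $2J$. In two dimensions, Bouch \cite{Bouch} found a Hamiltonian whose imaginary-time evolution blows up in finite time; see also \cite{Cao}. He used lattice trees that can be grown in factorially many orders, and our planar example borrows this idea.

Our method is a many-body version of Treschev's continuous averaging \cite{Treschev}, which gives realistic exponents in Neishtadt's theorem for analytic differential equations. Flow equations for driven quantum systems appear as an approximation scheme in \cite{VMM,Vogl}, and our generator is close to that of \cite{Vogl}. What we add are sharp estimates on the flow that are uniform in the volume.

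\section{Results for driven systems}

\subsection{Setup}

Let $\La\subset\mathbb Z^d$ be finite and attach a space $\mathbb C^q$ to each site. The Hamiltonian $H(t)$ is Hermitian, bounded and measurable in $t$, and has period $T=2\pi/\nu$. With $\langle\cdot\rangle$ the average over a period, we put
\[
D=\langle H\rangle,\qquad V(t)=H(t)-D .
\]
The evolution generated by $H$ is $U(t)=1-\ii\int_0^tH(t')U(t')\,\dd t'$.

\subsection{Locality and potentials}

We use the framework of \cite{ADHH}. A potential is a family $Z=(Z_S)$ indexed by the nonempty connected subsets of $\La$, with $Z_S$ acting within $S$. It represents the operator $\sum_SZ_S$, which we also call $Z$, and it is Hermitian if all its terms are. Averages are taken term by term, and commutators are defined by
\[
[Q,Z]_S=\sum_{S_1\cup S_2=S,\ S_1\cap S_2\ne\emptyset}[Q_{S_1},Z_{S_2}].
\]
For $\mu\ge0$, let
\[
\|Z\|_\mu=\max_{x\in\La}\sum_{S\ni x}\e^{\mu|S|}\sup_t\|Z_S(t)\| .
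\]
The operator norm satisfies $\|Z\|\le|\La|\,\|Z\|_0$. A bound on $\|\cdot\|_\mu$ for an operator means that it is represented by a potential obeying that bound. We write $\osc B$ for the largest minus the smallest eigenvalue of a Hermitian $B$.

Fix $\kappa,J,g>0$ and $0<w\le2J$. We consider three classes of Hermitian potentials $H$.
\begin{enumerate}
\item[(A)] \emph{Exponential decay.} The dimension is arbitrary, $\|D\|_\kappa\le J$ and $\|V\|_\kappa\le g$.
\item[(B)] \emph{Nearest-neighbour chains.} $\La\subset\mathbb Z$ is an interval, all terms sit on bonds $b$, $\|D_b\|\le J$, $\|V_b(t)\|\le g$, and
\begin{equation}\label{eq:width}
\osc\Big(\sum_{b\subset I}D_b\Big)\le w|I|+2J\qquad\text{for all intervals }I\subset\La .
\end{equation}
\item[(C)] \emph{Nearest neighbours in $d\ge2$.} All terms sit on bonds, $\|D_b\|\le J$ and $\|V_b(t)\|\le g$.
\end{enumerate}
Class (A) is the setting of \cite{ADHH}. It contains (C), with other values of the parameters. Any finite-range chain is of type (B) after grouping sites into cells, and \eqref{eq:width} always holds with $w=2J$. For translation-invariant $D$, let $o_n$ be the left side of \eqref{eq:width} for $|I|=n$. Then $o_n-2J$ is superadditive, so \eqref{eq:width} holds as soon as $w\ge\lim o_n/n$, the spectral width per site.

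\subsection{General results}

The letter $K$ stands for positive numbers that may depend on $d,\kappa,\mu,J,g,w$, but never on $\nu$, $\La$ or $q$. For $0\le\mu<\kappa$, define
\begin{equation}\label{eq:eps}
\varepsilon_\mu=
\begin{cases}
\displaystyle \|V\|_\kappa\exp\Big(-\frac{(\kappa-\mu)\e^\kappa}{2J}\,\nu\Big)&\text{in class (A)},\\[3mm]
\displaystyle \exp\Big(-\frac{\nu}{w}\log\nu+K\nu\Big)&\text{in class (B)}.
\end{cases}
\end{equation}
In class (B) the number $\kappa$ can be chosen freely.

\begin{theorem}\label{thm:main}
Assume (A) or (B), and let $0\le\mu<\kappa$. For $\nu\ge K$ there are Hermitian potentials $\widehat D,\widehat V(t)$ and unitaries $Y(t)$ such that $\widehat U(t)=Y(t)U(t)$ is the evolution generated by $\widehat D+\widehat V(t)$, and the following hold.
\begin{enumerate}
\item $\widehat D$ does not depend on $t$. The families $Y$ and $\widehat V$ have period $T$, with $Y(0)=1$ and $\langle\widehat V\rangle=0$.
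\item $\|\widehat D-D\|_\mu\le K/\nu$ and $\|\widehat V\|_\mu\le K\varepsilon_\mu$.
\item $\|YZY^*-Z\|_\mu\le (K/\nu)\|Z\|_\kappa$ for every potential $Z$.
\end{enumerate}
\end{theorem}

The bound $g$ on the drive affects only the constants $K$. In particular, the smallest remainder in class (A) is of order $\e^{-\beta\nu}$, with
\[
\beta:=\frac{\kappa\e^\kappa}{2J}.
\]

When more is known about $D$, the theorem can be iterated. Suppose that $\|D\|_\mu\le J(\mu)$ for a positive continuous function on $[0,\kappa]$. Apply the theorem on the successive intervals of a fine partition of $[0,\kappa]$, going down from $\kappa$ to $0$. Each application changes $D$ by $O(1/\nu)$, and the exponents add up to a Riemann sum. So the conclusions hold at $\mu=0$ with remainder $\e^{-\beta'\nu}$, for every $\beta'<\int_0^\kappa\e^\mu\,\dd\mu/(2J(\mu))$ and all large $\nu$.

\subsection{Physical consequences}

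As in \cite{ADHH}, the normal form controls both the energy and local observables.

\begin{theorem}[Slow heating]\label{thm:heat}
Assume (A) or (B) and $\nu\ge K$, and take $\mu=0$ in Theorem \ref{thm:main}. Then
\begin{align*}
|\La|^{-1}\|U^*(t)\widehat DU(t)-\widehat D\|&\le K\varepsilon_0t&&\text{for }t\in T\mathbb N,\\
|\La|^{-1}\|U^*(t)DU(t)-D\|&\le K\varepsilon_0t+K/\nu&&\text{for }t\ge0 .
\end{align*}
\end{theorem}

\begin{theorem}[Local observables]\label{thm:local}
Assume (A) or (B) and $\nu\ge K$, and take $0<\mu<\kappa$ in Theorem \ref{thm:main}. If $O$ acts within $S_0$, then
\[
\|U^*(t)OU(t)-\e^{\ii t\widehat D}O\e^{-\ii t\widehat D}\|\le K(S_0)\|O\|\,\varepsilon_\mu(1+t)^{d+1}\qquad\text{for }t\in T\mathbb N .
\]
\end{theorem}

We now turn to optimality. For $\delta>0$, the heating time of a system is
\[
\inf\{t\ge0:\ \|U^*(t)DU(t)-D\|\ge\delta|\La|\}.
\]
Let $\tau(\nu)$ be the infimum of the heating times of all systems of frequency $\nu$ in a given class, with $\La$ and $q$ arbitrary. In the next theorem $K$ may also depend on $\delta$.

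\begin{theorem}[Optimal heating times]\label{thm:opt}
For $\nu\ge K$, the following hold.
\begin{enumerate}
\item In class (A), for every $d\ge1$ and $\delta\le J\e^{-\kappa}$,
\[
K^{-1}\e^{\beta\nu}\le\tau(\nu)\le K\e^{\beta\nu}.
\]
\item In class (B), for $\delta\le w/25$,
\[
\Big|\log\tau(\nu)-\frac\nu w\log\nu\Big|\le K\nu .
\]
\item In class (C), for every $d\ge2$ and $\delta\le2J/25$,
\[
\frac{\nu}{4\e dJ}-K\le\log\tau(\nu)\le\frac{30\,\nu}{J}.
\]
\end{enumerate}
The upper bounds are attained with $q=2,3,5$ respectively, starting from a product ground state of $D$.
\end{theorem}

It follows that the remainder in Theorem \ref{thm:main} at $\mu=0$ cannot be improved by more than a constant factor in class (A), or by more than $\e^{K\nu}$ in class (B). These are statements about the worst case, and a particular model may heat more slowly. In class (C) we obtain the order of $\log\tau$, but not the constant. The iteration described above, with $J(\mu)=2dJ\e^{2\mu}$ and $\kappa$ large, improves $1/(4\e dJ)$ to any number below $1/(4dJ)$.

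\section{Results for time-independent systems}

\subsection{Setup}

Let $N=\sum_xN_x$, where $N_x$ is Hermitian, acts on site $x$ and has integer spectrum. The Hamiltonian is $G=\nu N+H$, with $H$ a static Hermitian potential. The maps
\[
\mathcal R_t(O)=\e^{\ii\nu tN}O\e^{-\ii\nu tN}
\]
preserve supports and have period $T=2\pi/\nu$. We put $D_S=\frac1T\int_0^T\mathcal R_t(H_S)\,\dd t$ and $V=H-D$. The classes (A), (B), (C) and the numbers $\varepsilon_\mu$ are defined as before.

The driven system associated with $G$ has Hamiltonian $D+\mathcal R_t(V)$ and evolution $U(t)=\e^{\ii\nu tN}\e^{-\ii tG}$. It lies in the same class as $G$, and
\begin{equation}\label{eq:rot}
U^*(t)DU(t)=\e^{\ii tG}D\e^{-\ii tG}.
\end{equation}

\subsection{General result}

\begin{theorem}\label{thm:static}
Assume (A) or (B), and let $0\le\mu<\kappa$. For $\nu\ge K$ there are Hermitian potentials $\widehat D,\widehat V$ and a unitary $Y$ with
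\[
YGY^*=\nu N+\widehat D+\widehat V,\qquad[\widehat D,N]=0,
\]
for which items 2 and 3 of Theorem \ref{thm:main} hold.
\end{theorem}

\subsection{Physical consequences}

\begin{theorem}\label{thm:cons}
Take $\mu=0$ in Theorem \ref{thm:static}, and let $\mathcal D=Y^*\widehat DY$ and $\mathcal N=Y^*NY$. For $t\ge0$,
\begin{align*}
|\La|^{-1}\|\e^{\ii tG}\mathcal D\e^{-\ii tG}-\mathcal D\|&\le K\varepsilon_0t,\\
|\La|^{-1}\|\e^{\ii tG}\mathcal N\e^{-\ii tG}-\mathcal N\|&\le K\varepsilon_0t\,\max_x\|N_x\| .
\end{align*}
Moreover, Theorem \ref{thm:opt} holds for closed systems, with $\e^{-\ii tG}$ in place of $U(t)$.
\end{theorem}

\subsection{Examples}\label{sec:examples}

The following closed systems give the upper bounds in Theorem \ref{thm:opt}. By \eqref{eq:rot} they also serve as driven systems. We describe a single block. The full system consists of any number of identical, uncoupled blocks that tile $\La$.

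\subsubsection{Resonant segments}\label{sec:segments}

Let $j=J\e^{-\kappa}$, $\nu\ge2j$ and $\ell=\lceil\nu/(2j)\rceil$. On a segment of $\ell$ spins $\frac12$, let $N$ project the first spin onto $\downarrow$, and set
\[
D=\frac{\nu}{2\ell}\sum_x\sigma^z_x,\qquad V=g\e^{-\kappa\ell}\big(|\!\uparrow\cdots\uparrow\rangle\langle\downarrow\cdots\downarrow\!|+\text{h.c.}\big).
\]
This system is in class (A). The two polarized states are eigenvectors of $\nu N+D$ with the same eigenvalue $\nu/2$. Hence $G$ turns the all-down state into the all-up state at time
\[
\frac{\pi}{2g}\e^{\kappa\ell}\le\frac{\pi\e^\kappa}{2g}\,\e^{\beta\nu}.
\]
At that time $D$ has increased by $\nu/\ell\ge j$ per site.

\subsubsection{Growth on a tree}\label{sec:tree}

Let $k\in\{1,2\}$, and let $e_1,\dots,e_k$ be the unit vectors of $\mathbb Z^k$. Let $\caT\subset\mathbb Z^k$ be a tree with $n\ge2$ sites and root $r$, in which every child of $x$ has the form $x+e_i$. The basis states of a site are a vacant state $\circ$ and the subsets $\alpha\subset\{1,\dots,k\}$. A subset marks the site as occupied and records which of its children are occupied. Thus $q=3$ or $q=5$.

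Let $\omega$ be the diagonal on-site operator with $\omega(\circ)=0$, $\omega(\emptyset)=\frac12$ and $\omega(\alpha)=1$ otherwise. For an edge $b=(x,y)$ of $\caT$ with $y=x+e_i$, put
\[
D_b=\frac{\omega_x+\omega_y}2+\frac14\sum_{\alpha\not\ni i}\Big(|\alpha\cup\{i\},\emptyset\rangle\langle\alpha,\circ|+\text{h.c.}\Big).
\]
The hopping couples disjoint pairs of basis states, whose diagonal entries lie in $[\frac14,\frac34]$. Therefore
\begin{equation}\label{eq:bond}
0\le D_b\le1 .
\end{equation}
For $\gamma>0$, set
\[
D=\sum_bD_b,\qquad N=|\circ\rangle\langle\circ|_r,\qquad V=\gamma\big(|\emptyset\rangle\langle\circ|_r+\text{h.c.}\big).
\]
Then $[N,D]=0$, and $\mathcal R_t(V)$ has zero mean. The state $\Omega$ with all sites vacant is a ground state of $D$, of energy $0$.

Call $C\subset\caT$ a cluster if it is a subtree containing $r$. Let $|C\rangle$ be the basis state in which exactly the sites of $C$ are occupied, each with the correct record of its children. Let $h(x)$ be the number of descendants of $x$ in $\caT$, including $x$.

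\begin{lemma}\label{lem:tree}
There are a frequency $\nu_\caT$ and a time $t\ge0$ with
\[
\langle\caT|D|\caT\rangle-\gamma\le\nu_\caT\le n+\gamma,\qquad t\le\frac2\gamma\,\e^{5n}\prod_{x\in\caT}h(x),
\]
such that $G=\nu_\caT N+D+V$ satisfies $\langle\Omega|\e^{\ii tG}D\e^{-\ii tG}|\Omega\rangle\ge\nu_\caT/4-\gamma$.
\end{lemma}

For a path, $\prod h(x)=n!$. In Section \ref{sec:proofopt} we give a spanning tree of a square with $\prod h(x)\le64^n$. This difference accounts for the two regimes in \eqref{eq:introB}.

\section{Renormalization of Hamiltonians}

\subsection{Flow equations}

For a bounded measurable function $f$ of period $T$ with $\langle f\rangle=0$, let $\caK f$ be the periodic primitive of $\nu f$ that has zero mean. We define potentials $D^s$ and $V^s(t)$, $s\ge0$, by $D^0=D$, $V^0=V$ and
\begin{equation}\label{eq:flow}
\begin{aligned}
\partial_sD^s&=\langle\ii[\caK V^s,V^s]\rangle,\\
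\partial_sV^s&=-\nu V^s+\ii[\caK V^s,D^s]+\ii[\caK V^s,V^s]-\langle\ii[\caK V^s,V^s]\rangle .
\end{aligned}
\end{equation}
Since $\La$ is finite, this is a differential equation with a continuous quadratic vector field on a Banach space. The space consists of pairs of Hermitian potentials, the first constant and the second periodic with zero mean, with the supremum norm. A unique solution exists for as long as it stays bounded.

Let $Y^s(t)$ be the unitary solution of
\begin{equation}\label{eq:Y}
\partial_sY^s=\ii(\caK V^s)Y^s,\qquad Y^0=1 .
\end{equation}
We may solve \eqref{eq:Y} in the Banach algebra of periodic Lipschitz functions of $t$, so $\partial_s$ and $\partial_t$ commute. For almost every $t$ we then have
\begin{equation}\label{eq:conj}
D^s+V^s=Y^sH(Y^s)^*+\ii(\partial_tY^s)(Y^s)^* .
\end{equation}
Indeed, both sides equal $H$ at $s=0$, and both solve the linear equation $\partial_sX=\ii[\caK V^s,X]-\nu V^s$. Hence $Y^s(t)U(t)$ solves the Schr\"odinger equation for $D^s+V^s(t)$.

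\subsection{Bounds along the flow}

We need a norm in which $\caK$ is a contraction, since any larger constant would enter the exponent. For $n\ge1$, the operator $\caK^n$ is convolution with $\sum_{k\ne0}(\ii k)^{-n}\e^{\ii k\nu t}$, with respect to $\dd t/T$. The $L^1$ norm of this kernel is at most its $L^2$ norm, which is at most $\pi/\sqrt3<2$. For $f$ of zero mean, put
\[
|f|_*=\sup_{n\ge0}\sup_t\|\caK^nf(t)\| .
\]
Then, for every constant Hermitian $B$,
\begin{equation}\label{eq:star}
\sup_t\|f\|\le|f|_*\le2\sup_t\|f\|,\qquad|\caK f|_*\le|f|_*,\qquad|[f,B]|_*\le(\osc B)|f|_* .
\end{equation}
The last bound holds because $\caK$ commutes with $[\,\cdot\,,B]$, and $B$ can be shifted by a scalar to have norm $\frac12\osc B$.

From now on we work with nonnegative functions of $S$, namely
\[
\sfd_S=\|D_S\|,\qquad\sfr_S(s)=\|D^s_S-D_S\|,\qquad\sfv_S(s)=|V_S^s|_* .
\]
For two such functions, let $(\sfa*\sfb)_S=\sum\sfa_{S_1}\sfb_{S_2}$, summed over $S_1\cup S_2=S$ with $S_1\cap S_2\neq\emptyset$. All quantities below are locally Lipschitz in $s$, and a dot denotes the $s$-derivative almost everywhere. From \eqref{eq:flow} and \eqref{eq:star},
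\begin{equation}\label{eq:maj}
\dot\sfv\le-\nu\sfv+2\,\sfv*\sfd+2\,\sfv*\sfr+8\,\sfv*\sfv,\qquad\dot\sfr\le2\,\sfv*\sfv .
\end{equation}
The coefficient $8$ collects a factor $2$ from each of the commutator, the subtraction of the mean, and the first inequality in \eqref{eq:star}.

For $\rho\ge0$, write
\[
\|\sfa\|_{\rho,x}=\sum_{S\ni x}\e^{\rho|S|}\sfa_S,\qquad\|\sfa\|'_{\rho,x}=\sum_{S\ni x}|S|\e^{\rho|S|}\sfa_S .
\]
We drop the index $x$ for the maximum over sites, and we use the same notation for potentials. Clearly $\|\sfa\|_\rho\le\|\sfa\|'_\rho\le\|\sfa\|_{\rho+\eta}/\eta$ for $\eta>0$. Also
\begin{equation}\label{eq:conv}
\|\sfa*\sfb\|_{\rho,x}\le\|\sfa\|'_{\rho,x}\|\sfb\|_\rho+\|\sfa\|_\rho\|\sfb\|'_{\rho,x},
\end{equation}
because $x$ lies in one of the two sets, and the other must contain one of the sites of that set.

Our main estimate is the following. Its proof is given in Sections \ref{sec:proofA} and \ref{sec:proofB}.

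\begin{proposition}\label{prop:flow}
Assume (A) or (B), and let $\mu\le\lambda\le(\mu+\kappa)/2$. For $\nu\ge K$ there is $s_*>0$ such that the flow exists on $[0,s_*]$ and
\[
\sup_{s\le s_*}\|\sfv(s)\|_\lambda\le K,\qquad\int_0^{s_*}\|\sfv(s)\|_\lambda'\,\dd s\le\frac K\nu,\qquad\|\sfv(s_*)\|_\lambda\le K\varepsilon_\lambda .
\]
The constants do not depend on $\lambda$.
\end{proposition}

\subsection{Bounds on transformed potentials}

\begin{lemma}\label{lem:conj}
Suppose that $\int_0^{s_*}\|\sfv\|'_\rho\,\dd s\le a$ and $\rho\ge2a$. Let $W$ be $Y^{s_*}(\cdot)$, $Y^{s_*}(0)$, or the adjoint of one of these. For every potential $Z$, possibly time-dependent,
\[
\|WZW^*\|_{\rho-2a}\le\e^{2a}\|Z\|_\rho,\qquad\|WZW^*-Z\|_{\rho-2a}\le4a\e^{2a}\|Z\|'_\rho .
\]
\end{lemma}

\begin{proof}
The operator $Y^sZ(Y^s)^*$ is represented by the solution of $\partial_sZ^s=\ii[\caK V^s,Z^s]$, $Z^0=Z$. Let $\rho(s)=\rho-2\int_0^s\|\sfv\|'_\rho$. By \eqref{eq:conv},
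\[
\frac{\dd}{\dd s}\|Z^s\|_{\rho(s),x}\le\big(\dot\rho(s)+2\|\sfv\|_\rho\big)\|Z^s\|'_{\rho(s),x}+2\|\sfv\|'_\rho\|Z^s\|_{\rho(s)} .
\]
The first term is nonpositive, and Gronwall's inequality gives the first bound. The difference $Z^s-Z$ solves the same equation with initial value $0$ and source $\ii[\caK V^s,Z]$. The source has $\rho$-norm at most $4\|\sfv\|'_\rho\|Z\|'_\rho$, which gives the second bound. For $Y^{s_*}(0)$, use the generator at $t=0$. For the adjoints, run $s$ backwards.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Let $a=K/\nu$, with the constant of Proposition \ref{prop:flow}, and apply the proposition with $\lambda=\mu+4a$. This is allowed for large $\nu$, and $\varepsilon_\lambda\le K\varepsilon_\mu$. By \eqref{eq:maj} and \eqref{eq:conv},
\begin{equation}\label{eq:Dclose}
\|D^{s_*}-D\|_\lambda\le4\int_0^{s_*}\|\sfv\|_\lambda\|\sfv\|'_\lambda\,\dd s\le K/\nu .
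\end{equation}
Put $W(t)=Y^{s_*}(t)$, $W_0=W(0)$, and
\[
Y(t)=W_0^*W(t),\qquad\widehat D=W_0^*D^{s_*}W_0,\qquad\widehat V(t)=W_0^*V^{s_*}(t)W_0 .
\]
By \eqref{eq:conj}, $YU$ is the evolution generated by $\widehat D+\widehat V$. Item 1 is clear, since conjugation by $W_0^*$ acts on potentials as a linear map independent of $t$. Lemma \ref{lem:conj} gives $\|\widehat V\|_\mu\le K\varepsilon_\mu$. Finally,
\begin{align*}
\widehat D-D&=W_0^*(D^{s_*}-D)W_0+(W_0^*DW_0-D),\\
YZY^*-Z&=W_0^*(WZW^*-Z)W_0+(W_0^*ZW_0-Z).
\end{align*}
The remaining bounds follow from \eqref{eq:Dclose}, from Lemma \ref{lem:conj} with $\rho=\lambda$ and $\rho=\lambda-2a$, and from $\|Z\|'_\lambda\le K\|Z\|_\kappa$. \qed

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:flow} in class (A)}\label{sec:proofA}

Put $\sfu=\e^{\nu s}\sfv$. Then \eqref{eq:maj} becomes
\begin{equation}\label{eq:maju}
\dot\sfu\le2\,\sfu*\sfd+2\,\sfu*\sfr+8\e^{-\nu s}\,\sfu*\sfu,\qquad\dot\sfr\le2\e^{-2\nu s}\,\sfu*\sfu .
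\end{equation}
We will show that $\sfu$ stays bounded in a norm whose decay rate decreases with $s$. To lose no more than a constant factor, we give each site its own rate.

\paragraph{Site-dependent rates.}
For rates $\kappa_y\ge0$, define
\[
p_x(\sfa)=\sum_{S\ni x}\sfa_S\prod_{y\in S\setminus\{x\}}\e^{\kappa_y},\qquad p_{xy}(\sfa)=\frac{\partial p_x(\sfa)}{\partial\kappa_y}.
\]
Thus $p_{xx}=0$, and for $y\ne x$, $p_{xy}$ is the part of the sum with $y\in S$. We have
\begin{equation}\label{eq:convp}
p_x(\sfa*\sfb)\le p_x(\sfa)p_x(\sfb)+\sum_y\big(p_{xy}(\sfa)p_y(\sfb)+p_{xy}(\sfb)p_y(\sfa)\big).
\end{equation}
The first term accounts for the pairs with $x\in S_1\cap S_2$. If $x\in S_1\setminus S_2$, choose $y\in S_1\cap S_2$ and note that $(S_1\cup S_2)\setminus\{x\}\subset(S_1\setminus\{x\})\cup(S_2\setminus\{y\})$. The remaining case is symmetric.

Set
\[
j=J\e^{-\kappa},\quad\Delta=\kappa-\lambda,\quad\bar s=\frac{\Delta}{2j},\quad c=\frac{1-\e^{-\Delta/2}}2,\quad m_x=\sum_{S\ni x,\,|S|\ge2}\e^{\kappa(|S|-1)}\sfd_S .
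\]
By (A), $\sfd_{\{x\}}+m_x\le j$. The basic speed at which $\kappa_x$ decreases will be
\[
\sigma_x(s)=\begin{cases}2j+2cm_x,&0\le s<\bar s/2,\\2j-2cm_x,&\bar s/2\le s\le\bar s.\end{cases}
\]
The idea is that multi-site terms weigh less late in the flow, when the rates have dropped. A site touched by such terms can then afford a lower speed, and it spends this saving early. Note that
\begin{equation}\label{eq:sigma}
j\le\sigma_x\le3j,\qquad\int_0^s\sigma_x\ge2js,\qquad\int_0^{\bar s}\sigma_x=\Delta .
\end{equation}
Let $\bar\Phi=28g/c$ and $\theta=2\bar\Phi/j$. Define the rates by $\kappa_x(0)=\kappa$ and
\[
-\dot\kappa_x=\sigma_x+\xi_x,\qquad\xi_x=2p_x(\sfr)+(16+4\theta)\e^{-\nu s}p_x(\sfu).
\]
Here, and below unless indicated, $p_x$ is evaluated with the rates at flow time $s$. The right side is smooth in the rates and piecewise continuous in $s$, so there is a unique local solution. The quantity to be controlled is
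\[
\Phi_x=p_x(\sfu)+\theta p_x(\sfr).
\]
By \eqref{eq:star}, $\phi_0:=\max_x\Phi_x(0)\le2\e^{-\kappa}\|V\|_\kappa<\bar\Phi$.

Let $s_1\le\bar s$ be such that on $[0,s_1]$ the flow and the rates exist and
\begin{equation}\label{eq:boot}
\kappa_x\ge0,\qquad\Phi_x\le\bar\Phi\qquad\text{for all }x .
\end{equation}
We derive better bounds from \eqref{eq:boot} in four steps.

\paragraph{Step 1: the correction to the speed.}
We claim that
\begin{equation}\label{eq:xi}
\int_0^{s_1}\xi_x\,\dd s\le K_1/\nu
\end{equation}
for a constant $K_1$ of type $K$. For the second term of $\xi_x$ this is immediate from \eqref{eq:boot}. For the first, write $p^s$ for the functionals with the rates at time $s$. The rates decrease, so $p_y^s(\sfu(s'))\le\bar\Phi$ for $s'\le s$. By \eqref{eq:maju} and \eqref{eq:convp},
\[
p^s_x(\sfr(s))\le2\bar\Phi\int_0^s\e^{-2\nu s'}\Big(\bar\Phi+2\sum_yp^s_{xy}(\sfu(s'))\Big)\dd s' .
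\]
Since $-\dot\kappa_y\ge j$, for fixed $s'$ we have $j\sum_yp^s_{xy}(\sfu(s'))\le-\partial_sp_x^s(\sfu(s'))$. The integral of the right side over $s\in[s',s_1]$ is at most $\bar\Phi$. Exchanging the integrals gives $\int_0^{s_1}p_x(\sfr)\,\dd s\le\bar\Phi^2(\bar s+2/j)/\nu$, and \eqref{eq:xi} follows. From now on $\nu$ is so large that $K_1/\nu\le c/3\le1/6$.

\paragraph{Step 2: a linear inequality.}
By \eqref{eq:sigma}, $\kappa_y(s)\le\kappa-2js$. Hence $p_x(\sfd)\le j$ at all times, and for $s\ge\bar s/2$,
\[
p_x(\sfd)\le\sfd_{\{x\}}+\e^{-\Delta/2}m_x\le j-2cm_x .
\]
So $2p_x(\sfd)\le\sigma_x$ throughout. Differentiating $\Phi_x$, and using \eqref{eq:maju} and \eqref{eq:convp}, we get
\begin{align*}
\dot\Phi_x\le{}&\sum_yp_{xy}(\sfu)\big[\dot\kappa_y+2p_y(\sfd)+\xi_y\big]+\sum_yp_{xy}(\sfr)\big[\theta\dot\kappa_y+2p_y(\sfu)\big]\\
&+(2j+\xi_x)p_x(\sfu)+2\sum_yp_{xy}(\sfd)p_y(\sfu).
\end{align*}
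The first bracket equals $2p_y(\sfd)-\sigma_y\le0$. The second is at most $-\theta j+2\bar\Phi=0$. Therefore $\phi_x=\e^{-2js}\Phi_x$ satisfies
\begin{equation}\label{eq:lin}
\dot\phi_x\le\xi_x\phi_x+2\sum_yp_{xy}(\sfd)\phi_y .
\end{equation}

\paragraph{Step 3: the two halves of the flow.}
On $[0,\min(s_1,\bar s/2)]$, let $R$ be the supremum of $\phi_y(s)/\sigma_y(0)$ over $y$ and $s$. In the interior of this interval $\phi_y\le-R\dot\kappa_y$, so
\[
\sum_yp_{xy}(\sfd)\phi_y\le-R\,\frac{\dd}{\dd s}p_x(\sfd).
\]
The function $p_x(\sfd)$ starts at $\sfd_{\{x\}}+m_x$ and never falls below $\sfd_{\{x\}}$. Integrating \eqref{eq:lin} thus gives
\[
\phi_x(s)\le\phi_0+\tfrac c3R\,\sigma_x(0)+2Rm_x .
\]
Now $2m_x/\sigma_x(0)\le1/(1+c)\le1-2c/3$. Dividing by $\sigma_x(0)$, we find $R\le\phi_0/(2j)+(1-c/3)R$. Hence $\phi_x\le3jR\le9\phi_0/(2c)$ on this interval.

For $s\ge\bar s/2$ all rates are at most $\kappa-\Delta/2$, and so
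\[
\sum_yp_{xy}(\sfd)\le m_x\sup_{n\ge1}n\e^{-n\Delta/2}\le j/\Delta .
\]
The second half has length at most $\Delta/(4j)$. By \eqref{eq:lin}, the supremum $R'$ of the $\phi_x$ over it satisfies $R'\le9\phi_0/(2c)+(\frac16+\frac12)R'$. Since $2js\le\kappa$, we conclude that on all of $[0,s_1]$,
\begin{equation}\label{eq:Phi}
\Phi_x\le\frac{27}{2c}\e^\kappa\phi_0\le\frac{27}c\|V\|_\kappa<\bar\Phi .
\end{equation}

\paragraph{Step 4: conclusion.}
Let $s_*=\bar s-(K_1+1)/(j\nu)$, which exceeds $\bar s/2$ for large $\nu$. By \eqref{eq:sigma} and \eqref{eq:xi}, for $s\le\min(s_1,s_*)$,
\[
\kappa_x(s)\ge\lambda+j(\bar s-s)-K_1/\nu=\lambda+\eta(s),\qquad\eta(s):=j(s_*-s)+1/\nu>0 .
\]
So both inequalities in \eqref{eq:boot} are strict. They also keep the flow bounded. By continuity we may therefore take $s_1=s_*$. Then \eqref{eq:Phi} gives
\[
\|\sfv(s)\|_{\lambda+\eta(s)}\le K\|V\|_\kappa\,\e^{-\nu s}\qquad(0\le s\le s_*).
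\]
This proves the first bound of the proposition. It also proves the third, because $\nu s_*\ge\nu\bar s-K$ and $\bar s=(\kappa-\lambda)\e^\kappa/(2J)$. For the second, splitting the integral at $s_*/2$ gives
\[
\int_0^{s_*}\|\sfv\|'_\lambda\,\dd s\le K\int_0^{s_*}\frac{\e^{-\nu s}}{\eta(s)}\,\dd s\le\frac K\nu+K\e^{-\nu s_*/2}\le\frac K\nu .
\]
All constants are uniform in $\lambda$, since $(\kappa-\mu)/2\le\Delta\le\kappa$. \qed

\subsection{Proof of Proposition \ref{prop:flow} in class (B)}\label{sec:proofB}

On a chain, a commutator can enlarge a support only at its two ends. This will allow us to start with a decay rate of size $\log\nu$.

All terms produced by the flow sit on intervals of length at least $2$. Put
\[
\sfa_n=\max_{|I|=n}\sfa_I,\qquad F_\rho(\sfa)=\sum_{n\ge2}\e^{\rho(n-2)}\sfa_n,\qquad F'_\rho=\partial_\rho F_\rho .
\]
If two overlapping intervals have union $I$, then either one of them is $I$, or each contains exactly one endpoint of $I$. Hence
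\[
(\sfa*\sfb)_n\le n\sfa_nF_0(\sfb)+n\sfb_nF_0(\sfa)+2\sum_{k+l>n}\sfa_k\sfb_l .
\]
For $\rho\ge1$ we have $\sum_{n<k+l}\e^{\rho(n-2)}\le2\e^{\rho(k+l-3)}$, and therefore
\begin{equation}\label{eq:convF}
F_\rho(\sfa*\sfb)\le F'_\rho(\sfa)F_0(\sfb)+F_0(\sfa)F'_\rho(\sfb)+8\e^\rho F_\rho(\sfa)F_\rho(\sfb).
\end{equation}

We treat the commutator with $D$ separately. The term $[\caK V^s,D]_I$ is the sum of $[\caK V^s_I,\sum_{b\subset I}D_b]$ and at most two commutators in which an end bond of $I$ adds one site. By \eqref{eq:width} and \eqref{eq:star}, we may thus replace $2\,\sfv*\sfd$ in \eqref{eq:maj} by
\[
(wn+2J)\sfv_n+4J\sfv_{n-1},\qquad\sfv_1:=0 .
\]
Since $w\le2J$, its image under $F_\rho$ is at most $wF'_\rho(\sfv)+10J\e^\rho F_\rho(\sfv)$.

Let $\rho=\rho(s)\ge2$. Write $f,f',f_0$ for $F_\rho(\sfv),F'_\rho(\sfv),F_0(\sfv)$, and $h,h',h_0$ for the same quantities with $\sfr$. Then
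\begin{align*}
\dot f&\le(\dot\rho+w+2h_0+16f_0)f'+2f_0h'+\big(-\nu+\e^\rho(10J+16h+64f)\big)f,\\
\dot h&\le\dot\rho\,h'+4f_0f'+16\e^\rho f^2 .
\end{align*}
Choose the constants
\[
\theta=1+6g/w,\qquad K_1=10J+3g(80+16\theta),\qquad K_2=864g^2+3g(16+4\theta),
\]
and define $\rho(s)$ and $\Gamma(s)$ by
\[
\e^{\rho(0)}=\frac\nu{2K_1},\quad-\dot\rho=w+K_2\big(\nu^{-1}+\e^{-\nu s/2}\big),\qquad\Gamma(0)=0,\quad\dot\Gamma=\nu-K_1\e^\rho .
\]
Then $\Gamma\ge\nu s/2$. For large $\nu$, define $s_*>0$ by $\rho(s_*)=\lambda+2$. On $[0,s_*]$, the quantity $\Psi=\e^\Gamma f+\theta h$ satisfies
\begin{align*}
\dot\Psi\le{}&\e^\Gamma f'\big[\dot\rho+w+2h_0+(16+4\theta)f_0\big]+h'\big[\theta\dot\rho+2\e^\Gamma f_0\big]\\
&+\e^{\Gamma+\rho}f\big[-K_1+10J+16h+(64+16\theta)f\big].
\end{align*}
Initially $\Psi\le2g$. Suppose that $\Psi\le3g$ on $[0,s_1]$, with $s_1\le s_*$. There we have $h\le3g$ and $f_0\le f\le3g\e^{-\Gamma}\le3g\e^{-\nu s/2}$. By \eqref{eq:convF} at rate $1$, and since $F'_1\le F_2$,
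\[
h_0\le F_1(\sfr)\le2\int_0^sF_1(\sfv*\sfv)\le(4+16\e)\int_0^sf^2\le432g^2/\nu .
\]
All three brackets are then nonpositive, by the choice of $K_2$, $\theta$ and $K_1$ respectively. So $\Psi\le2g$ on $[0,s_1]$. By continuity the flow exists, with $\Psi\le2g$, on all of $[0,s_*]$. Consequently
\[
\|\sfv(s)\|'_\lambda\le\sum_nn^2\e^{\lambda n}\sfv_n\le Kf\le K\e^{-\Gamma(s)} .
\]
This gives the first two bounds of the proposition. Since $-\dot\rho\ge w$, we have $s_*\le\rho(0)/w$ and $\int_0^{s_*}K_1\e^\rho\le\nu/(2w)$. Integrating the equation for $\rho$ now gives $ws_*\ge\log\nu-K$. Hence
\[
\Gamma(s_*)\ge\nu s_*-\frac\nu{2w}\ge\frac\nu w\log\nu-K\nu,
\]
which gives the third bound. \qed

\subsection{Proofs of Theorems \ref{thm:heat} and \ref{thm:local}}\label{sec:proofheat}

The arguments are those of \cite{ADHH}. For any two potentials,
\begin{equation}\label{eq:comm}
\|[Q,Z]\|\le2\sum_S|S|\,\|Q_S\|\,\|Z\|_0\le2|\La|\,\|Q\|_0\|Z\|_0 .
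\end{equation}
The time derivative of $\widehat U^*\widehat D\widehat U$ is $\ii\widehat U^*[\widehat V,\widehat D]\widehat U$. Therefore $\|\widehat U^*(t)\widehat D\widehat U(t)-\widehat D\|\le K|\La|\varepsilon_0t$. For $t\in T\mathbb N$ we have $\widehat U(t)=U(t)$, which gives the first claim of Theorem \ref{thm:heat}. The second follows because $\|\widehat D-D\|$ and $\|Y^*DY-D\|=\|D-YDY^*\|$ are at most $K|\La|/\nu$.

For Theorem \ref{thm:local}, put $O(t')=\e^{\ii t'\widehat D}O\e^{-\ii t'\widehat D}$. We use the Lieb--Robinson bound in the following form \cite[Appendix A]{HK}. If $\mu>0$ and $\|\widehat D\|_\mu\le K$, there is a speed $v\le K$ such that, for $B$ acting within $S$ and $t'\ge0$,
\[
\|[B,O(t')]\|\le K|S_0|\,\|B\|\|O\|\min\big(1,\e^{-\mu(\operatorname{dist}(S,S_0)-vt')/2}\big).
\]
Apply this to each $\widehat V_S$, and group the sets $S$ according to a site of $S$ closest to $S_0$. This gives $\sup_{t''}\|[\widehat V(t''),O(t')]\|\le K(S_0)\|O\|\|\widehat V\|_0(1+t')^d$. By Duhamel's formula,
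\[
\|\widehat U^*(t)O\widehat U(t)-O(t)\|\le\int_0^t\|[\widehat V(t-t'),O(t')]\|\,\dd t',
\]
and the theorem follows. \qed

\subsection{Proof of Lemma \ref{lem:tree}}

The span of $\Omega$ and the cluster states is invariant under $N$, $D$ and $V$. Indeed, a hopping term adds or removes one leaf other than the root. The operator $V$ exchanges $\Omega$ and $|r\rangle:=|\{r\}\rangle$, with amplitude $\gamma$, and annihilates the other cluster states. On this span,
\[
G=\nu_\caT|\Omega\rangle\langle\Omega|+M+\gamma\big(|\Omega\rangle\langle r|+|r\rangle\langle\Omega|\big),
\]
where $M$ is the restriction of $D$ to the cluster states.

\paragraph{The top eigenvector of $M$.}
The matrix $M$ has nonnegative entries. Its largest eigenvalue $E$ therefore has a normalized eigenvector $\psi\ge0$, and $\langle\caT|D|\caT\rangle\le E\le n$ by \eqref{eq:bond}. The eigenvalue equation implies
\[
E\psi(C)\ge\frac14\sum_{C'}\psi(C'),
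\]
where $C'$ runs over the clusters obtained by adding one site to $C$. Iterating from $\{r\}$, we get for every cluster $C$
\[
a:=\psi(\{r\})\ge(4n)^{-|C|}L(C)\,\psi(C).
\]
Here $L(C)$ is the number of orderings of $C$ in which each site comes after its parent. The hook formula for rooted trees \cite[Section 5.1.4, Exercise 20]{Knuth} states that $L(C)=|C|!/\prod_{x\in C}h_C(x)$, where $h_C(x)\le h(x)$ counts the descendants of $x$ in $C$, including $x$. There are at most $2^n$ clusters, so we can choose one with $\psi(C)\ge2^{-n/2}$. Since $l!/y^l\ge\e^{-y}$ for $y>0$ and $l\in\mathbb N$, we obtain
\begin{equation}\label{eq:a}
a\ge\e^{-5n}\Big/\prod_{x\in\caT}h(x).
\end{equation}

\paragraph{Choice of the frequency.}
For $z>E$, let $\varphi=\gamma(z-M)^{-1}|r\rangle$. Its norm is continuous in $z$ and lies between $\gamma a/(z-E)$ and $\gamma/(z-E)$. So we can fix $z$ with $\|\varphi\|=1$, and then $\gamma a\le z-E\le\gamma$. Put
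\[
\nu_\caT=z-\gamma\langle r|\varphi\rangle .
\]
Since $0\le\langle r|\varphi\rangle\le1$, we have $|\nu_\caT-E|\le\gamma$, as required. With this choice $G(\Omega+\varphi)=z(\Omega+\varphi)$. By interlacing, all other eigenvalues of $G$ on the invariant span are at most $E$. The spectral measure of $z-G$ in the state $\Omega$ is therefore $\frac12\delta_0+\frac12\varrho$, where $\varrho$ is a probability measure on $[\gamma a,\infty)$.

\paragraph{Energy transfer.}
The survival probability $P(t)=|\langle\Omega|\e^{-\ii tG}|\Omega\rangle|^2$ satisfies
\[
P(t)=\frac14\Big|1+\int\e^{\ii ty}\varrho(\dd y)\Big|^2\le\frac12+\frac12\int\cos(ty)\,\varrho(\dd y).
\]
Its average over $0\le t\le2/(\gamma a)$ is at most $3/4$, so $P(t)\le3/4$ for some $t$ in this interval. At that time the expectation of $G$ is still $\nu_\caT$, and that of $N$ is $P(t)$. Hence the expectation of $D$ is at least $\nu_\caT(1-P(t))-\gamma$. If $\nu_\caT\ge0$, this is at least $\nu_\caT/4-\gamma$; otherwise the claim follows from $D\ge0$. The bound on $t$ follows from \eqref{eq:a}. \qed

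\subsection{Proof of Theorem \ref{thm:opt}}\label{sec:proofopt}

The lower bounds on $\tau$ follow from Theorem \ref{thm:heat}, which gives $\tau\ge\delta/(2K\varepsilon_0)$ for large $\nu$. For class (C), we use that it lies in class (A) with $\kappa=1$ and with $J,g$ replaced by $2d\e^2J,2d\e^2g$. The upper bound in class (A) was proved in Section \ref{sec:segments}. For the other two upper bounds we apply Lemma \ref{lem:tree} with $\gamma=g/w$, where in class (C) we set $w=2J$.

\paragraph{The chain.}
Let $\caT$ be a path of $n=\lceil\nu/w+\gamma+2\rceil$ sites, rooted at its left end. Then $\langle\caT|D|\caT\rangle=n-\frac54$ and $\prod h(x)=n!$.

\paragraph{The square.}
Let $n=4^m$ be the least power of $4$ with $\frac34(n-1)\ge\nu/w+\gamma$. We construct a spanning tree of $\{0,\dots,2^m-1\}^2$, rooted at the origin. Let $\operatorname{val}(x_i)$ be the exponent of $2$ in $x_i$, with $\operatorname{val}(0)=m$. The parent of $x=(x_1,x_2)\ne0$ is $x-e_1$ if $\operatorname{val}(x_1)\le\operatorname{val}(x_2)$, and $x-e_2$ otherwise. Define the level of $x$ as
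\[
l(x)=\max\big(\operatorname{val}(x_1),\operatorname{val}(x_2)\big).
\]
Passing to the parent keeps a coordinate of maximal valuation, so it does not lower the level. If $l(x)<m$, the path from a descendant of $x$ to $x$ therefore meets no site with a coordinate divisible by $2^{l(x)+1}$. All descendants of $x$ thus lie in one square of side $2^{l(x)+1}$, and $h(x)\le4^{l(x)+1}$. This bound is trivial if $l(x)=m$. For $l\ge1$, at most $2^{1-l}n$ sites have level $l$ or more. Hence $\sum_x(l(x)+1)\le3n$, and
\[
\prod_xh(x)\le64^n .
\]
Each edge contributes at least $\frac34$ to $\langle\caT|D|\caT\rangle$, so this number is at least $\frac34(n-1)$. For $d>2$ we place the blocks in parallel planes.

\paragraph{Rescaling.}
In both cases, for large $\nu$,
\[
n\le6\nu/w,\qquad\nu/w\le\nu_\caT\le7\nu/w .
\]
Multiply the Hamiltonian $G$ of Lemma \ref{lem:tree} by $\zeta=\nu/\nu_\caT\in[w/7,w]$, so that the coefficient of $N$ becomes $\nu$. Shift each bond term on the tree by a scalar, to $\zeta(D_b-\frac12)$, and assign $\zeta V$ to a bond containing the root. By \eqref{eq:bond} the bond terms have norm at most $w/2\le J$, and on the chain they satisfy \eqref{eq:width}. Also $\|\zeta V\|\le g$. So the system is in class (B) or (C).

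Starting from $\Omega$, each block gains an energy of at least $\nu/4-g$, at a time no later than
\[
\frac{14}{g}\,\e^{5n}\prod_xh(x).
\]
The gain per site is at least $w/25$ for large $\nu$. On the chain, $n=\nu/w+O(1)$, and the time is at most $\exp(\frac\nu w\log\nu+K\nu)$. On the square, $n\le3\nu/J$ and $5+\log64<9.2$, so the time is at most $\e^{30\nu/J}$ for large $\nu$. \qed

\medskip
The dependence of these two examples on $\nu$ can be moved into the initial state. Add to each site a conserved label that tells whether the site is a root and which of its bonds in the directions $e_i$ are tree edges. Let the labels switch the corresponding terms on, and fix $\zeta=w$. In each dimension this gives a single translation-invariant nearest-neighbour model. It obeys the above upper bounds on the heating time along the sequence of frequencies $w\nu_\caT\to\infty$.

\subsection{Proofs for the time-independent setup}

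Run the flow for the driven system $D+\mathcal R_t(V)$. The pairs of potentials with
\[
\mathcal R_t(D_S)=D_S,\qquad V_S(t)=\mathcal R_t(V_S(0))\qquad\text{for all }S,t
\]
form a closed linear subspace. The vector field in \eqref{eq:flow} maps this subspace into itself, because $\caK$ is a convolution and $\mathcal R_t$ is a group of automorphisms that preserve supports. So the flow stays in the subspace. In particular $[D^s,N]=0$, and $Y^s(t)=\mathcal R_t(Y^s(0))$ by \eqref{eq:Y}.

Choose $s_*$ as in Section \ref{sec:proofmain}, and put $Y=Y^{s_*}(0)$, $\widehat D=D^{s_*}$ and $\widehat V=V^{s_*}(0)$. Both sides of \eqref{eq:conj} are now continuous in $t$. At $t=0$ we have $\partial_tY^{s_*}=\ii\nu[N,Y]$, so \eqref{eq:conj} reads
\[
\widehat D+\widehat V=Y(H+\nu N)Y^*-\nu N .
\]
The bounds of Theorem \ref{thm:static} follow from Proposition \ref{prop:flow}, \eqref{eq:Dclose} and Lemma \ref{lem:conj}.

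Finally, $Y[G,\mathcal D]Y^*=[\widehat V,\widehat D]$ and $Y[G,\mathcal N]Y^*=[\widehat V,N]$. Together with \eqref{eq:comm}, this gives the two bounds of Theorem \ref{thm:cons}. Its last statement follows from \eqref{eq:rot}, since all examples in Section \ref{sec:examples} are closed systems. \qed

\begin{thebibliography}{99}

\bibitem{ADHH} D.~Abanin, W.~De Roeck, W.~W.~Ho and F.~Huveneers. A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems. \emph{Commun. Math. Phys.} 354, 809--827 (2017). arXiv:1509.05386.

\bibitem{ADHH2} D.~Abanin, W.~De Roeck, W.~W.~Ho and F.~Huveneers. Effective Hamiltonians, prethermalization, and slow energy absorption in periodically driven many-body systems. \emph{Phys. Rev. B} 95, 014112 (2017).

\bibitem{ADH} D.~Abanin, W.~De Roeck and F.~Huveneers. Exponentially slow heating in periodically driven many-body systems. \emph{Phys. Rev. Lett.} 115, 256803 (2015).

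\bibitem{Araki} H.~Araki. Gibbs states of a one dimensional quantum lattice. \emph{Commun. Math. Phys.} 14, 120--157 (1969).

\bibitem{AD} A.~Avdoshkin and A.~Dymarsky. Euclidean operator growth and quantum chaos. \emph{Phys. Rev. Research} 2, 043234 (2020).

\bibitem{Bouch} G.~Bouch. Complex-time singularity and locality estimates for quantum lattice systems. \emph{J. Math. Phys.} 56, 123303 (2015).

\bibitem{Cao} X.~Cao. A statistical mechanism for operator growth. \emph{J. Phys. A} 54, 144001 (2021).

\bibitem{EHD} D.~V.~Else, W.~W.~Ho and P.~T.~Dumitrescu. Long-lived interacting phases of matter protected by multiple time-translation symmetries in quasiperiodically driven systems. \emph{Phys. Rev. X} 10, 021032 (2020).

\bibitem{Gallone} M.~Gallone. On exponentially long prethermalization timescales in isolated quantum systems. arXiv:2604.13781 (2026).

\bibitem{HK} M.~B.~Hastings and T.~Koma. Spectral gap and exponential decay of correlations. \emph{Commun. Math. Phys.} 265, 781--804 (2006).

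\bibitem{Knuth} D.~E.~Knuth. \emph{The Art of Computer Programming}, Vol.~3, 2nd ed. Addison-Wesley, 1998.

\bibitem{KMS} T.~Kuwahara, T.~Mori and K.~Saito. Floquet--Magnus theory and generic transient dynamics in periodically driven many-body quantum systems. \emph{Ann. Phys.} 367, 96--124 (2016).

\bibitem{Machado} F.~Machado, D.~V.~Else, G.~D.~Kahanamoku-Meyer, C.~Nayak and N.~Y.~Yao. Long-range prethermal phases of nonequilibrium matter. \emph{Phys. Rev. X} 10, 011043 (2020).

\bibitem{MKS} T.~Mori, T.~Kuwahara and K.~Saito. Rigorous bound on energy absorption and generic relaxation in periodically driven quantum systems. \emph{Phys. Rev. Lett.} 116, 120401 (2016).

\bibitem{Parker} D.~E.~Parker, X.~Cao, A.~Avdoshkin, T.~Scaffidi and E.~Altman. A universal operator growth hypothesis. \emph{Phys. Rev. X} 9, 041017 (2019).

\bibitem{Treschev} D.~V.~Treschev. The method of continuous averaging in the problem of separation of fast and slow motions. \emph{Regul. Chaotic Dyn.} 2 (3--4), 9--20 (1997).

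\bibitem{VMM} A.~Verdeny, A.~Mielke and F.~Mintert. Accurate effective Hamiltonians via unitary flow in Floquet space. \emph{Phys. Rev. Lett.} 111, 175301 (2013).

\bibitem{Vogl} M.~Vogl, P.~Laurell, A.~D.~Barr and G.~A.~Fiete. Flow equation approach to periodically driven quantum systems. \emph{Phys. Rev. X} 9, 021037 (2019).

\end{thebibliography}

\end{document}
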